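\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FPA}{{\sf FPA}}
\newcommand{\OPT}{{\sf OPT}}
\newcommand{\PoA}{{\sf PoA}}
\newcommand{\PoS}{{\sf PoS}}
\newcommand{\BNE}{{\sf BNE}}
\newcommand{\BCE}{{\sf BCE}}
\newcommand{\BCCE}{{\sf BCCE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Price of Stability for First Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jin and Lu that determines the {\sf Price of Stability} (\PoS) of {\sf First Price Auctions}.
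\begin{itemize}
\item {\sf Bayesian Nash Equilibrium}: The {\PoS} is $1-1/e^2$ for independent valuations and $1-1/e$ for correlated valuations.

The known proof of the first bound rests on an 86-page analysis of the {\sf Price of Anarchy}. We replace that analysis by three lemmas: one compares two deviations, one charges the welfare loss to an independent copy of the highest value, and one completes a square. For the matching upper bound, one differential inequality shows that all equilibria of an instance are inefficient.

\item {\sf Bayesian} ({\sf Coarse}) {\sf Correlated Equilibrium}: The {\PoS} is $1$ for both kinds of valuations. We include the brief proof for completeness.
\end{itemize}
\end{abstract}

\section{Introduction}

Selfish bidding can leave an item with a bidder who does not value it most, and the first-price auction is the basic example. Each bidder $i\in[n]$ learns her own value $v_i\ge 0$, where $(v_1,\dots,v_n)\sim\bV$, and submits a bid $b_i=s_i(v_i)\ge 0$, possibly using private randomness. A highest bidder receives the item and pays her bid. Ties are settled by a possibly randomized rule that depends on the bids. The winner's utility is her value minus her bid, and the other bidders get zero.

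\begin{definition}[Equilibria]
A strategy profile $\bs=\{s_i\}_{i\in[n]}$ is a {\sf Bayesian Nash Equilibrium} (\BNE) if no bidder, given her value, can increase her expected utility by changing her bid.
\end{definition}

Write $\FPA(\bV,\bs)$ for the expected value of the winner and $\OPT(\bV)=\E[\max_i v_i]$ for the optimal social welfare. The following ratios measure the worst equilibrium \cite{KP99} and the best one \cite{ADKTWR08}.

\begin{definition}[{\sf Price of Anarchy} and {\sf Price of Stability}]
\[
\PoA=\inf_{\bV}\ \inf_{\bs}\ \frac{\FPA(\bV,\bs)}{\OPT(\bV)},
\qquad
\PoS=\inf_{\bV}\ \sup_{\bs}\ \frac{\FPA(\bV,\bs)}{\OPT(\bV)}.
\]
Here $\bs$ ranges over equilibria. The distribution $\bV$ satisfies $0<\OPT(\bV)<\infty$ and, as in \cite{JL23}, comes with a tie-breaking rule under which an equilibrium exists.
\end{definition}

Jin and Lu \cite{JL23} determined the {\PoS} for independent and correlated valuations and for three equilibrium concepts. Nearly all of the difficulty lies in one case, {\BNE} for independent valuations. There the lower bound is imported from their earlier theorem $\PoA=1-1/e^2$ \cite{JL22}, whose proof transforms an arbitrary instance into the worst one through a long series of reductions. The upper bound uses the structure theory of \cite{JL22} and a symmetry theorem of \cite{CH13} to prove that a certain instance has a unique equilibrium. We prove both bounds directly from the definitions.

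\subsection{Our results}

We reprove the main result of \cite{JL23} in all of its settings.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & Independent Valuations & Correlated Valuations\\
\hline
\BNE & $\PoS=1-1/e^2$ [Theorem~\ref{thm:ind}] & $\PoS=1-1/e$ [Theorem~\ref{thm:cor}]\\
\hline
\BCE, \BCCE & \multicolumn{2}{c|}{$\PoS=1$ [Theorem~\ref{thm:bce}]}\\
\hline
\end{tabular}
\end{center}

Value distributions may have atoms and unbounded support, strategies may be mixed, and overbidding is allowed. The welfare bounds for {\BNE}, upper and lower, apply to every equilibrium under every tie-breaking rule. In particular, we also obtain a short proof of the main theorem of \cite{JL22}. No result of auction theory is assumed. Beyond elementary probability and calculus, we use only Lebesgue's theorems on differentiating monotone functions and integrals.

The main new step is the lower bound $1-1/e^2$. Condition on the winning bid $x$. Let $\sigma$ be the reciprocal of the logarithmic derivative of its CDF at $x$, and let $\Phi$ be the highest value that bids at most $x$. The winner does not want to bid less, so her value is at least $x+\sigma$. A loser of value $\Phi$ does not want to bid more, so the winner's value is below $\Phi$ with probability at most $\sigma/(\Phi-x)$. By independence, the best losing value is stochastically dominated by $\min(M,\Phi)$, where $M$ is a fresh copy of the highest value. When these three facts are combined, $\Phi$ drops out. What remains is an integral that involves only $M$ and the distribution of the winning bid, and this integral is at most $M/e^2$.

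For the upper bound, we do not prove uniqueness of the equilibrium. It is enough to show that low-value bidders win sufficiently often in every equilibrium, and this follows from a one-sided estimate.

\subsection{Related works}

The equilibrium analysis of the first-price auction begins with Vickrey \cite{V61}. Monotonicity of bids, the absence of atoms, and the symmetric play of identical bidders are classical; see \cite{L99,MR00,MR03,CH13}. We include proofs of the versions we need. The first-order condition that recovers a value from a bid distribution is also standard \cite{GPV00}, and it is the starting point of \cite{JL22}.

Syrgkanis and Tardos \cite{ST13} proved $\PoA\ge 1-1/e$ by smoothness, and Syrgkanis \cite{S14} showed that this is tight for correlated valuations; see the survey \cite{RST17}. For independent valuations, Hartline, Hoy, and Taggart \cite{HHT14} found an instance of ratio about $0.869$. Hoy, Taggart, and Wang \cite{HTW18} proved a lower bound of about $0.743$ by accounting for the values of winners who do not have the highest value. Our Lemma~\ref{lem:loss} shares that idea. The gap was closed in \cite{JL22}. Recent papers \cite{PC26,TEA26} build on that theorem, and we know of no other proof of it.

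Our hard instances are small variations of known ones. The three functions in Example~\ref{ex:ind} come from \cite{JL22}, which follows \cite{HHT14} in opposing one strong bidder to many weak ones. Example~\ref{ex:cor} is adapted from \cite{S14,JL23}. Two further ideas are due to \cite{JL23}: giving the strong bidder value zero with a small probability, and comparing growth rates in an arbitrary equilibrium with those in a focal one. The lower bound in Section~\ref{sec:cor} is the argument of \cite{ST13}, and Section~\ref{sec:bce} slightly modifies the construction of \cite{JL23}.

\section{Notation and Preliminaries}

Fix a {\BNE} and any tie-breaking rule. Let $b_{\max}=\max_i b_i$. Given $v_i$, let $\calB_{-i}$ be the CDF of the highest competing bid, and let $\pi_i(y)$ be the probability that bidder $i$ wins if she bids $y$. Then $\calB_{-i}(y^-)\le\pi_i(y)\le\calB_{-i}(y)$, so $\pi_i(y')\to\calB_{-i}(y)$ as $y'\downarrow y$. Almost surely $b_i$ maximizes $(v_i-y)\pi_i(y)$, and hence
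\begin{equation}\label{eq:br}
(v_i-b_i)\,\pi_i(b_i)\ \ge\ (v_i-y)\,\calB_{-i}(y)\qquad\text{for all }y\ge 0 .
\end{equation}

\begin{lemma}[Winners and Ties]\label{lem:ties}
The following hold almost surely:
\begin{enumerate}
\item[(a)] The winner bids at most her value.
\item[(b)] A highest bidder whose value exceeds her bid wins. In particular, there is at most one such bidder.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $y=v_i$ in \eqref{eq:br} shows that $\pi_i(b_i)=0$ when $b_i>v_i$. Taking $y=b_i$ shows that $\pi_i(b_i)=\calB_{-i}(b_i)$ when $b_i<v_i$.
\end{proof}

\subsection{Independent valuations}

Now let the values be independent, so that the pairs $(v_i,b_i)$ are independent. Let $B_i$ be the CDF of $b_i$. Then $\calB_{-i}=\prod_{k\ne i}B_k$, and $\calB=\prod_k B_k$ is the CDF of $b_{\max}$. Put $\gamma=\inf\{x:\calB(x)>0\}$. Call a bid $b$ \emph{optimal for $i$ at value $v$} if it maximizes $(v-y)\calB_{-i}(y)$ over $y\ge0$. This notion does not refer to the tie-breaking rule.

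\begin{lemma}[Monotonicity]\label{lem:mono}
The following hold for each bidder $i$:
\begin{enumerate}
\item[(a)] Almost surely, if $v_i>\gamma$ or $b_i>\gamma$, then $\gamma\le b_i<v_i$ and $b_i$ is optimal at $v_i$.
\item[(b)] If $b>\gamma$ is optimal at $v$ and $b'$ is optimal at $v'>v$, then $b'\ge b$.
\item[(c)] For $x\ge\gamma$ and $z\ge0$, one of the events $\{b_i\le x\}$ and $\{v_i\le z\}$ contains the other, up to a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $b_i>\gamma$, then $\pi_i(b_i)>0$, so $v_i\ge b_i>\gamma$. If $v_i>\gamma$, then the right side of \eqref{eq:br} is positive for $y\in(\gamma,v_i)$. Hence $b_i<v_i$ and $\calB_{-i}(b_i)=\pi_i(b_i)>0$, and \eqref{eq:br} says that $b_i$ is optimal. Since $B_i(b_i)>0$ almost surely, we also get $\calB(b_i)>0$, so $b_i\ge\gamma$.

(b) Adding the two optimality inequalities gives $\calB_{-i}(b')\ge\calB_{-i}(b)>0$. If $b'<b$, then $b'$ would be strictly better than $b$ at value $v$.

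(c) Otherwise both $\{b_i>x,\ v_i\le z\}$ and $\{b_i\le x,\ v_i>z\}$ have positive probability. By (a), the first event forces $z>\gamma$, and the two events supply optimal bids that contradict (b).
\end{proof}

\begin{lemma}[Continuity]\label{lem:atom}
No $B_j$ has an atom above $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $B_j$ has an atom at $x>\gamma$. By Lemmas~\ref{lem:mono}(a) and~\ref{lem:ties}(b), no other bidder has an atom at $x$. Since $x$ is optimal for $j$ at some value, $\calB_{-j}(y)<\calB_{-j}(x)$ for all $y<x$. So some bidder $k\ne j$ has bids $b^m<x$, tending to $x$, that are optimal at values $v^m>b^m$. Comparing $b^m$ with $x$ gives
\[
(v^m-b^m)\big(\calB_{-k}(x)-\calB_{-k}(b^m)\big)\ \le\ x-b^m .
\]
As $\calB_{-k}$ jumps at $x$, we get $v^m-b^m\to0$, so the utility of $b^m$ tends to zero. But the utility of a fixed bid $y\in(\gamma,x)$ tends to $(x-y)\calB_{-k}(y)>0$, a contradiction.
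\end{proof}

\section{Bayesian Nash Equilibria for Independent Valuations}

\begin{theorem}[Tight {\PoS}]\label{thm:ind}
For independent valuations and {\sf Bayesian Nash Equilibria}, $\PoS=\PoA=1-1/e^2$.
\end{theorem}

Clearly $\PoA\le\PoS$. Section~\ref{sec:lower} proves $\PoA\ge1-1/e^2$, and Sections~\ref{sec:focal} and~\ref{sec:all} prove $\PoS\le1-1/e^2$.

\subsection{Efficiency of all equilibria}\label{sec:lower}

For $x>\gamma$, let $\Phi_i(x)\in[0,\infty]$ be the essential supremum of $v_i$ on the event $\{b_i\le x\}$. The first lemma says that the winner does not want to bid less, and that a loser with a higher value does not want to bid more.

\begin{lemma}[Two Deviations]\label{lem:dev}
Let $x>\gamma$ be optimal for bidder $j$ at a value $v>x$.
\begin{enumerate}
\item[(a)] For $0\le y\le x$, we have $(v-x)\calB(x)\ge(v-y)\calB(y)$.
\item[(b)] If $v<z<\Phi_i(x)$, then $i\ne j$, and $(z-x)\calB_{-i}(x)\ge(z-y)\calB_{-i}(y)$ for all $y\ge x$.
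\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiply $(v-x)\calB_{-j}(x)\ge(v-y)\calB_{-j}(y)$ by $B_j(x)\ge B_j(y)$.

(b) The event $A=\{v_i>z,\ b_i\le x\}$ has positive probability. Almost surely on $A$, the bid $b_i$ lies in $[\gamma,x)$ and is optimal at $v_i>v$. So $i\ne j$ by Lemma~\ref{lem:mono}(b).

Let $a\in[\gamma,x]$ be the essential supremum of $b_i$ on $A$, and let $y\ge a$. On $A$ we have $(v_i-b_i)\calB_{-i}(b_i)\ge(v_i-y)\calB_{-i}(y)$. Because $\calB_{-i}(b_i)\le\calB_{-i}(y)$, this remains true when $v_i$ is lowered to $z$. Bounding $\calB_{-i}(b_i)$ by $\calB_{-i}(a)$ and letting $b_i$ approach $a$ gives
\begin{equation}\label{eq:up}
(z-a)\calB_{-i}(a)\ \ge\ (z-y)\calB_{-i}(y)\qquad\text{for all }y\ge a .
\end{equation}
It remains to show that $a=x$. Suppose that $a<x$. Bidder $i$ does not bid in $(a,x]$ at values above $z$, by the definition of $a$. She does not do so at values up to $z$ either, by Lemma~\ref{lem:mono}(c), since $\Pr[v_i>z,\ b_i\le a]>0$. Thus $B_i(a)=B_i(x)$. Now \eqref{eq:up} with $y=x$ and part (a) with $y=a$ give
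\[
\frac{z-x}{z-a}\ \le\ \frac{\calB(a)}{\calB(x)}\ \le\ \frac{v-x}{v-a},
\]
which is impossible for $a<x<v<z$.
\end{proof}

Let $\beta(q)=\min\{x\ge0:\calB(x)\ge q\}$, for $q\in(0,1)$, be the quantile function of the winning bid. It is nondecreasing, so $\sigma(q)=q\beta'(q)$ exists almost everywhere. For $m\ge0$ define
\[
\Lambda(m)=\int_{\{q\,:\,\beta(q)+\sigma(q)<m\}}\sigma(q)\Big(1-\frac{\sigma(q)}{m-\beta(q)}\Big)\dd q .
\]

\begin{lemma}[Welfare Loss]\label{lem:loss}
Let $M$ be an independent copy of $\max_i v_i$. Then
\[
\OPT(\bV)-\FPA(\bV,\bs)\ \le\ \E[\Lambda(M)].
\]
\end{lemma}

\begin{proof}
No welfare is lost when $b_{\max}=\gamma$. Indeed, a bidder with value above $\gamma$ then bids $\gamma$ and wins, by Lemmas~\ref{lem:mono}(a) and~\ref{lem:ties}(b). If there is no such bidder, the winner's value is at least $\gamma$ and so is the highest.

On the event $\{b_{\max}>\gamma\}$, Lemma~\ref{lem:atom} shows that ties have probability zero, that $Q=\calB(b_{\max})$ has density $1$ on $(\calB(\gamma),1)$, and that $b_{\max}=\beta(Q)$. Also $\calB(\beta(q))=q$ on this interval. We bound the expected loss given $Q=q$ for almost every $q$ in the interval. We may therefore assume that $\beta$ is differentiable at $q$, that $q$ is a Lebesgue point of each function $\Pr[i\text{ loses}\mid Q=\cdot\,]$, and that the winner's bid is almost surely optimal and below her value. Write
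\[
x=\beta(q),\qquad \sigma=\sigma(q),\qquad \Phi=\max_i\Phi_i(x),
\]
and denote the random winner by $j$ and her value by $v$.

\medskip\noindent
{\bf Step 1: $v\ge x+\sigma$.}
Lemma~\ref{lem:dev}(a) with $y=\beta(q')$ and $\calB(\gamma)<q'<q$ gives $(v-x)(q-q')\ge q'\,(\beta(q)-\beta(q'))$. Divide by $q-q'$ and let $q'\uparrow q$.

\medskip\noindent
{\bf Step 2: $p=\Pr[v<\Phi\mid Q=q]$ satisfies $p\,(z-x)\le\sigma$ for every real $z\le\Phi$.}
Assume that $p>0$, and choose $i$ with $\Phi_i(x)=\Phi$. By Lemma~\ref{lem:dev}(b), a winner with $v<\Phi$ is not $i$, so $p\le\Pr[i\text{ loses}\mid Q=q]$. Since such a winner exists, the inequality of Lemma~\ref{lem:dev}(b) holds for all sufficiently large $z<\Phi$. For these $z$, and for $y=\beta(q')$ with $q'>q$, it gives
\[
\Pr[i\text{ loses},\ q<Q\le q']\ \le\ B_i(y)\big(\calB_{-i}(y)-\calB_{-i}(x)\big)\ \le\ B_i(y)\,\calB_{-i}(y)\,\frac{y-x}{z-x}\ =\ q'\,\frac{\beta(q')-\beta(q)}{z-x}.
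\]
Dividing by $q'-q$ and letting $q'\downarrow q$ yields $p\,(z-x)\le\sigma$. The claim extends to all real $z\le\Phi$ by monotonicity and continuity in $z$.

\medskip\noindent
{\bf Step 3: given $q$, $j$, and $v$, the expected loss is at most $\E_M[(\min(M,\Phi)-v)^+]$.}
Under this conditioning the other bidders are independent, and each bidder $k$ is conditioned only on $b_k\le x$. Their values are therefore at most $\Phi$. Lemma~\ref{lem:mono}(c) gives $\Pr[v_k\le z\mid b_k\le x]\ge\Pr[v_k\le z]$ for all $z$. So the highest losing value is stochastically dominated by $\min(M,\Phi)$.

\medskip
Put $M'=\min(M,\Phi)$. The bound of Step 3 vanishes unless $v<\Phi$. By Step 1, the expected loss given $Q=q$ is thus at most $\E_M[\,p\,(M'-x-\sigma)^+]$. If $M'>x+\sigma$, then $M>x+\sigma$, and Step 2 with $z=M'$ gives
\[
p\,(M'-x-\sigma)\ \le\ \sigma\Big(1-\frac{\sigma}{M'-x}\Big)\ \le\ \sigma\Big(1-\frac{\sigma}{M-x}\Big).
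\]
Integrating over $q$ completes the proof.
\end{proof}

The last lemma uses only that $\beta$ is nonnegative and nondecreasing.

\begin{lemma}[The Constant]\label{lem:const}
$\Lambda(m)\le m/e^2$ for every $m\ge0$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, and by scaling $\beta$ we may assume that $m=1$. We may also assume that $S=\{q:\beta(q)+\sigma(q)<1\}$ is nonempty. Let $r=\sigma/(1-\beta)$ on $S$ and $r=0$ elsewhere, so that $0\le r<1$. Define
\[
R=\int_0^1\frac{r(u)}{u}\dd u,\qquad h(q)=\exp\Big(-\int_q^1\frac{1-r(u)}{u}\dd u\Big).
\]
For $q\in S$, the function $-\ln(1-\beta(u))$ is nonnegative and nondecreasing on $(0,q]$, and its derivative is at least $r(u)/u$ almost everywhere. Hence $-\ln(1-\beta(q))\ge\int_0^q r(u)/u\dd u$. This shows that $R<\infty$ and that $q\,(1-\beta(q))\le e^{-R}h(q)$ on $S$. Therefore
\[
\Lambda(1)=\int_S(1-\beta)\,r(1-r)\dd q\ \le\ e^{-R}\int_0^1h\,r(1-r)\,\frac{\mathrm{d}q}{q}.
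\]
We now use the pointwise inequality
\[
h\,r(1-r)\ \le\ \frac r4+(1-r)\Big(\big(\sqrt h-\tfrac12\big)^+\Big)^2 .
\]
It is obvious for $h\le 1/4$. For $h>1/4$, the right side minus the left side equals $\big((1-r)\sqrt h-\frac12\big)^2$. Since $0<h\le1$ and $(1-r)\dd q/q=\mathrm{d}h/h$, we obtain
\[
\Lambda(1)\ \le\ e^{-R}\Big(\frac R4+\int_{1/4}^1\big(\sqrt h-\tfrac12\big)^2\,\frac{\mathrm{d}h}{h}\Big)=\frac{R+\ln4-1}{4e^{R}} .
\]
The last expression is $(w-1)e^{-w}$ for $w=R+\ln 4$, and this is at most $e^{-2}$.
\end{proof}

Lemmas~\ref{lem:loss} and~\ref{lem:const} give $\OPT-\FPA\le\E[M]/e^2=\OPT/e^2$ at every equilibrium. This is the lower bound of Theorem~\ref{thm:ind}.

\subsection{The focal equilibrium}\label{sec:focal}

\begin{example}\label{ex:ind}
For $t\in[1,2]$, define the strictly increasing functions
\[
v(t)=1-te^{2-2t},\qquad b(t)=1-t^2e^{2-2t},\qquad F(t)=4e^{2t-4}/t^2 .
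\]
Fix $n\ge8$ and consider $n+1$ independent bidders.
\begin{itemize}
\item Bidder $H$ has value $0$ with probability $1/n$ and value $1$ otherwise.
\item Each bidder $L_i$, for $i\in[n]$, draws a type $t_i\in[1,2]$ with CDF $F^{1/n}$ and has value $v(t_i)$. The atom at type $1$ corresponds to the value $v(1)=0$.
\end{itemize}
\end{example}

Note that $b(1)=0$, $F(1)=4/e^2$, and $F(2)=1$. Direct computation gives, for $t>1$,
\begin{equation}\label{eq:id}
(1-b)F=F(1),\qquad b'=2(v-b),\qquad \frac{F'}{F}=\frac{2(t-1)}{t},\qquad \frac{1-b}{v-b}=\frac{t}{t-1}.
\end{equation}

In the \emph{focal} profile, a low bidder of type $t$ bids $b(t)$. Bidder $H$ bids $0$ at value $0$. At value $1$ she randomizes over $[0,b(2)]$ so that her overall bid CDF is $B_H(b(t))=\frac{t^2}{4}F(t)^{1/n}$. This is possible because $B_H(0)>1/8\ge1/n$.

\begin{lemma}[Equilibrium]\label{lem:focal}
If ties favor $H$, then the focal profile is a {\BNE}.
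\end{lemma}

\begin{proof}
Every bid above $b(2)$ is worse than $b(2)$. By bidding $b(\tau)$, bidder $H$ wins with probability $F(\tau)$. So at value $1$ all bids in $[0,b(2)]$ earn her $F(1)$, and at value $0$ the zero bid is best.

By bidding $b(\tau)$, a low bidder wins with probability $B_H(b(\tau))F(\tau)^{1-1/n}=e^{2\tau-4}$ if $\tau>1$, and with probability $0$ if $\tau=1$. The function $\tau\mapsto(v(t)-b(\tau))e^{2\tau-4}$ has derivative $2(v(t)-v(\tau))e^{2\tau-4}$, so it is maximized at $\tau=t$. Type $t$ earns this maximum, including for $t=1$, where the maximum is zero.
\end{proof}

\subsection{Inefficiency of all equilibria}\label{sec:all}

Fix any {\BNE} of Example~\ref{ex:ind} under any tie-breaking rule. With positive probability all values are zero, and then all bids are zero by Lemma~\ref{lem:ties}(a). By independence, each bidder almost surely bids zero at value zero. Hence $\gamma=0$, and by Lemma~\ref{lem:atom} all bid CDFs are positive and continuous on $[0,\infty)$. In particular, for each bidder the set of pairs $(v,y)$ with $y$ optimal at $v$ is closed. No bid exceeds $1$, by Lemma~\ref{lem:mono}(a).

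\begin{lemma}[Symmetry]\label{lem:sym}
The low bidders have a common bid CDF $B_L$, and $B_L(0)^n=F(1)$. On types $t\in(1,2]$ they almost surely follow a common nondecreasing, left-continuous strategy $s$. For every such $t$, the bid $s(t)$ is positive, is optimal at $v(t)$, and satisfies $B_L(s(t))^n=F(t)$.
\end{lemma}

\begin{proof}
Let $B_i$ be the bid CDF of $L_i$, and let $s_i(t)=\min\{y\ge0:B_i(y)\ge F(t)^{1/n}\}$ for $t\in(1,2]$. By Lemma~\ref{lem:mono}(c), her type and her bid are comonotone. So she almost surely bids $s_i(t_i)$ when $t_i>1$. Thus $s_i(t)$ is optimal at $v(t)$ for almost every $t$, and by left-continuity for every $t\in(1,2]$. Moreover $s_i(t)<v(t)$, because the zero bid already gives $v(t)\calB_{-i}(0)>0$.

Suppose that $\rho=B_i/B_j$ exceeds $1$ somewhere, for two low bidders. Since $\rho$ is continuous and equals $1$ on $[1,\infty)$, it has a largest maximizer $a$. As $B_i(a)>B_j(a)\ge F(1)^{1/n}$, there is a type $t>1$ with $F(t)^{1/n}=B_i(a)$. Put $y=s_i(t)$ and $y'=s_j(t)$. Then $y\le a<y'$ and $B_i(y)=B_i(a)$, so $\rho(y)\ge\rho(a)>\rho(y')$. On the other hand, optimality gives
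\[
\frac{\calB_{-i}(y')}{\calB_{-i}(y)}\ \le\ \frac{v(t)-y}{v(t)-y'}\ \le\ \frac{\calB_{-j}(y')}{\calB_{-j}(y)} .
\]
Since $\calB_{-j}/\calB_{-i}=\rho$, this says $\rho(y)\le\rho(y')$, a contradiction. So all $B_i$ coincide, and so do all $s_i$.

If $B_L(0)^n>F(1)$, then with positive probability everyone bids zero while two low bidders have positive values. This contradicts Lemma~\ref{lem:ties}(b). Hence $B_L(0)^n=F(1)$, and the remaining claims follow from the continuity of $B_L$.
\end{proof}

A low bidder of type $t>1$ therefore wins with probability $X(t)=B_H(s(t))\,F(t)^{1-1/n}$. We show that this is never less than in the focal equilibrium.

\begin{lemma}[Winning Probabilities]\label{lem:win}
$X(t)\ge e^{2t-4}$ for all $t\in(1,2]$.
\end{lemma}

\begin{proof}
The positive bids of $H$ are almost surely optimal at value $1$. So she does not bid in any interval $(y,y']$ with $B_L(y)=B_L(y')$. Applied to the jumps of $s$ and to bids above $s(2)$, this shows that $X$ is continuous and that $X(2)=1$. We claim that for every $t\in(1,2]$,
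\begin{equation}\label{eq:dini}
D(t):=\limsup_{\tau\uparrow t}\frac{\ln X(t)-\ln X(\tau)}{t-\tau}\ \le\ 2 .
\end{equation}

\medskip\noindent
{\bf Case (I): $s(t)$ is not optimal for $H$ at value $1$.}
Her optimal bids form a closed set, so $B_H$ is constant near $s(t)$. Hence $D(t)=(1-1/n)F'(t)/F(t)\le1$.

\medskip\noindent
{\bf Case (II): $s(t)$ is optimal for $H$ at value $1$.}
Comparing it with the bid $0$ gives $(1-s(t))F(t)\ge F(1)$, that is, $s(t)\le b(t)$. Comparing it with the bid $s(\tau)$ gives
\[
s(t)-s(\tau)\ \le\ (1-s(t))\Big(\frac{F(t)}{F(\tau)}-1\Big).
\]
A low bidder of type $\tau$ does not prefer the bid $s(t)$. For $\tau<t$ close to $t$ we have $v(\tau)>s(t)$, and so
\[
\frac{X(t)}{X(\tau)}\ \le\ 1+\frac{s(t)-s(\tau)}{v(\tau)-s(t)} .
\]
The function $y\mapsto(1-y)/(v(t)-y)$ increases on $[0,v(t))$. Together with \eqref{eq:id}, these inequalities yield
\[
D(t)\ \le\ \frac{1-s(t)}{v(t)-s(t)}\cdot\frac{F'(t)}{F(t)}\ \le\ \frac{1-b(t)}{v(t)-b(t)}\cdot\frac{F'(t)}{F(t)}\ =\ 2 .
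\]

This proves \eqref{eq:dini}. For any $c>2$, the continuous function $\ln X(\tau)-c\tau$ can therefore attain its maximum over $[t,2]$ only at $t$. So $\ln X(t)\ge c\,(t-2)$, and we let $c\downarrow2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Only the upper bound remains. No value in Example~\ref{ex:ind} exceeds $1$, so Lemma~\ref{lem:win} shows that every equilibrium satisfies
\[
1-\FPA\ \ge\ n\int_1^2(1-v(t))\,X(t)\,\big(F^{1/n}\big)'(t)\dd t\ \ge\ F(1)^{1/n}\int_1^2\frac{t}{e^2}\cdot\frac{2(t-1)}{t}\dd t\ =\ \frac{F(1)^{1/n}}{e^2}.
\]
An equilibrium exists by Lemma~\ref{lem:focal}, and $\OPT\ge1-1/n$. Letting $n\to\infty$ gives $\PoS\le1-1/e^2$.
\end{proof}

\section{Bayesian Nash Equilibria for Correlated Valuations}\label{sec:cor}

\begin{theorem}[Tight {\PoS}]\label{thm:cor}
For correlated valuations and {\sf Bayesian Nash Equilibria}, $\PoS=\PoA=1-1/e$.
\end{theorem}

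For the lower bound we recall the argument of \cite{ST13}. Bidder $i$ can deviate to a random bid with density $1/(v_i-y)$ on $[0,(1-1/e)v_i]$, or to the bid $0$ if $v_i=0$. Against a highest competing bid $p$, this earns $((1-1/e)v_i-p)^+$. At an equilibrium $p\le b_{\max}$, and the bidders' expected utilities add up to $\FPA-\E[b_{\max}]$. Hence
\[
\FPA-\E[b_{\max}]\ \ge\ \sum_i\E\big[((1-1/e)v_i-b_{\max})^+\big]\ \ge\ (1-1/e)\,\OPT-\E[b_{\max}].
\]
Since $\E[b_{\max}]$ is finite by Lemma~\ref{lem:ties}(a), we get $\PoA\ge1-1/e$. The upper bound uses the following instance.

\begin{example}\label{ex:cor}
Fix $\epsilon\in(0,1)$ and consider three bidders.
\begin{itemize}
\item Bidders $L_1$ and $L_2$ share one value $v_L$, with CDF $V_L(v)=(e(1-v))^{\epsilon-1}$ on $[0,1-1/e]$.
\item Independently, bidder $H$ has value $0$ with probability $\epsilon$ and value $1$ otherwise.
\end{itemize}
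Observe that $(1-y)V_L(y)$ is strictly decreasing on $y\ge0$.
\end{example}

\subsection{The focal equilibrium}

Let ties favor $H$, let $H$ always bid zero, and let $L_1$ and $L_2$ bid $v_L$. Each low bidder faces a bid equal to her value and cannot gain. A bid $y$ of $H$ wins with probability $V_L(y)$, so zero is her best bid at both of her values. This profile is therefore a {\BNE}.

\subsection{Inefficiency of all equilibria}

\begin{lemma}\label{lem:bertrand}
In every {\BNE} of Example~\ref{ex:cor}, under every tie-breaking rule, almost surely the bids $b_1,b_2$ of the low bidders satisfy $\max(b_1,b_2)=v_L$, and $H$ bids zero.
\end{lemma}

\begin{proof}
With positive probability all values are zero, so Lemma~\ref{lem:ties}(a) forces $H$ to bid zero at value zero. She thus bids zero with probability at least $\epsilon$, independently of the low bidders. Applying Lemma~\ref{lem:ties}(a) again gives $\max(b_1,b_2)\le v_L$.

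Condition on $v_L=v$, for $v$ outside a null set. The bids $b_1$ and $b_2$ are then independent. Let $C_1,C_2$ be their CDFs, and let $a_1,a_2$ be the infima of their supports. Suppose that $\max(b_1,b_2)<v$ with positive probability. Then $a_1,a_2<v$, and any bid in $(\max(a_1,a_2),v)$ earns either low bidder a positive utility. So both equilibrium utilities are at least some $c>0$, and almost surely $C_2(b_1)\ge c/v$ and $C_1(b_2)\ge c/v$. By right-continuity, $C_2(a_1)>0$ and $C_1(a_2)>0$. Hence $a_1=a_2$, and both bidders have an atom there. With positive probability they tie for the highest bid below their value, contradicting Lemma~\ref{lem:ties}(b).

It follows that $\calB_{-H}=V_L$. Since $(1-y)V_L(y)$ is strictly decreasing, \eqref{eq:br} with $y=0$ shows that $H$ also bids zero at value $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
By Lemma~\ref{lem:bertrand}, a low bidder wins whenever $v_L>0$. As $V_L(v)\ge1/(e(1-v))$ on $[0,1-1/e]$, every equilibrium satisfies
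\[
\FPA\ \le\ V_L(0)+\E[v_L]\ \le\ e^{\epsilon-1}+\int_0^{1-1/e}\Big(1-\frac{1}{e(1-v)}\Big)\dd v\ =\ e^{\epsilon-1}+1-\frac2e .
\]
Since $\OPT\ge1-\epsilon$, letting $\epsilon\to0$ gives $\PoS\le1-1/e$.
\end{proof}

\section{Bayesian (Coarse) Correlated Equilibria}\label{sec:bce}

We use the definitions of \cite{JL23}. As there, the statement $\PoS=1$ refers to equilibria of arbitrary precision under an arbitrary tie-breaking rule.

\begin{definition}[{\sf Bayesian} ({\sf Coarse}) {\sf Correlated Equilibria}]
A \emph{joint} strategy profile maps the whole value profile to a bid profile. It is a $\delta$-approximate {\BCE} if no bidder $i$, conditioned on $v_i$ and $b_i$, gains more than $\delta$ in expectation by switching to a fixed bid. It is a $\delta$-approximate {\BCCE} if the same holds conditioned on $v_i$ alone.
\end{definition}

\begin{theorem}[Tight {\PoS}]\label{thm:bce}
For every joint value distribution, every tie-breaking rule, and every $\delta>0$, some joint strategy profile has $\FPA=\OPT$ and is both a $\delta$-approximate {\BCE} and a $\delta$-approximate {\BCCE}.
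\end{theorem}

\begin{proof}
Let $h$ be the first bidder with the highest value, and let $p$ be the highest value among the others, with $p=0$ if there are none. Bidder $h$ bids $\min(v_h,p+\delta)$, and all other bidders bid their values. Every highest bidder then has the highest value, so $\FPA=\OPT$.

Bidder $h$ earns at least $v_h-p-\delta$, and no deviation earns her more than $v_h-p$. Any other bidder $i$ earns zero and can win only by bidding at least $p\ge v_i$. So no deviation gains more than $\delta$ at any value profile, which implies both equilibrium conditions.
\end{proof}

No bidder overbids in any equilibrium constructed in this paper. All three theorems therefore also hold under the no-overbidding assumption.

\begin{thebibliography}{ADKTWR08}

\bibitem[ADKTWR08]{ADKTWR08}
E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden.
The price of stability for network design with fair cost allocation.
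\emph{SIAM Journal on Computing}, 38(4), 2008.

\bibitem[CH13]{CH13}
S.~Chawla and J.~D. Hartline.
Auctions with unique equilibria.
In \emph{EC}, 2013.

\bibitem[GPV00]{GPV00}
E.~Guerre, I.~Perrigne, and Q.~Vuong.
Optimal nonparametric estimation of first-price auctions.
\emph{Econometrica}, 68(3), 2000.

\bibitem[HHT14]{HHT14}
J.~D. Hartline, D.~Hoy, and S.~Taggart.
Price of anarchy for auction revenue.
In \emph{EC}, 2014.

\bibitem[HTW18]{HTW18}
D.~Hoy, S.~Taggart, and Z.~Wang.
A tighter welfare guarantee for first-price auctions.
In \emph{STOC}, 2018. arXiv:1803.06707.

\bibitem[JL22]{JL22}
Y.~Jin and P.~Lu.
First price auction is $1-1/e^2$ efficient.
In \emph{FOCS}, 2022. Full version in \emph{Journal of the ACM}, 70(5), Article 36, 1--86, 2023. arXiv:2207.01761.

\bibitem[JL23]{JL23}
Y.~Jin and P.~Lu.
The price of stability for first price auction.
In \emph{SODA}, 2023. arXiv:2207.04455.

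\bibitem[KP99]{KP99}
E.~Koutsoupias and C.~Papadimitriou.
Worst-case equilibria.
In \emph{STACS}, 1999.

\bibitem[L99]{L99}
B.~Lebrun.
First price auctions in the asymmetric $N$ bidder case.
\emph{International Economic Review}, 40(1), 1999.

\bibitem[MR00]{MR00}
E.~Maskin and J.~Riley.
Equilibrium in sealed high bid auctions.
\emph{Review of Economic Studies}, 67(3), 2000.

\bibitem[MR03]{MR03}
E.~Maskin and J.~Riley.
Uniqueness of equilibrium in sealed high-bid auctions.
\emph{Games and Economic Behavior}, 45(2), 2003.

\bibitem[PC26]{PC26}
S.~Palazzotto and A.~Cristi.
At what cost? (In)efficiency in first-price procurement auctions.
arXiv:2611.03386, 2026.

\bibitem[RST17]{RST17}
T.~Roughgarden, V.~Syrgkanis, and \'E.~Tardos.
The price of anarchy in auctions.
\emph{Journal of Artificial Intelligence Research}, 59, 2017.

\bibitem[S14]{S14}
V.~Syrgkanis.
\emph{Efficiency of Mechanisms in Complex Markets}.
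PhD thesis, Cornell University, 2014.

\bibitem[ST13]{ST13}
V.~Syrgkanis and \'E.~Tardos.
Composable and efficient mechanisms.
In \emph{STOC}, 2013.

\bibitem[TEA+26]{TEA26}
S.~Trivedi, J.~Eisenstein, A.~Agarwal, I.~Gemp, M.~Kaisers, and A.~Fisch.
Price of anarchy of first-price auctions in agentic markets.
arXiv:2610.20587, 2026.

\bibitem[V61]{V61}
W.~Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{Journal of Finance}, 16(1), 1961.

\end{thebibliography}

\end{document}
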